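\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}

\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\mmax}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}_c}
\newcommand{\Z}{\mathbb{Z}}

\title{Noncritical ideals in almost Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F05; 13A15}
\keywords{Almost Dedekind domains; critical maximal ideals; radical ideals; invertible ideals; free abelian groups}

\begin{document}

\begin{abstract}
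We give a one-paragraph proof of Spirito's theorem that the noncritical maximal ideals of an almost Dedekind domain $D$ form a nonempty set, dense in the constructible topology. In place of semicontinuity and the Baire category theorem, it uses a sequence of finitely generated ideals, each contained in the square of the next. We also prove in full the consequences that $D$ is SP-scattered and that its group of invertible ideals is free.
\end{abstract}

\maketitle

\section{Introduction}
A domain is \emph{almost Dedekind} if its localizations at maximal ideals are discrete valuation rings. This class contains the \emph{SP-domains}, in which ideals factor as products of radical ideals \cite{vaughan}. Olberding \cite[Theorem 2.1]{olberding} identified the obstruction to such factorizations: it is the presence of \emph{critical} maximal ideals, those containing no nonzero finitely generated radical ideal. When there are none, the group $\Inv(D)$ of invertible ideals is a group of compactly supported continuous integer-valued functions, and so it is free \cite{HOR,scattered}.

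In \cite{scattered}, Spirito extended this description by discarding the noncritical maximal ideals, passing to an overring, and repeating transfinitely. He called $D$ \emph{SP-scattered} if all maximal ideals are eventually discarded. The process could only stall at a domain whose maximal ideals are all critical, and the main theorem of \cite{bounded} is that no such domain exists \cite[Theorem 4.5]{bounded}. It follows that every almost Dedekind domain is SP-scattered, and moreover the noncritical ideals are dense \cite[Theorems 5.1 and 5.6]{bounded}.

The existence proof in \cite{bounded} has four steps. Divisorial closures reduce the problem to finding a proper finitely generated ideal with bounded valuations. The valuations of a finitely generated ideal are shown to be semicontinuous on the maximal space. The Baire category theorem then settles the case of nonzero Jacobson radical, and a localization gives the general case. Density is obtained afterwards from SP-scatteredness, by a transfinite induction. The extension to Pr\"ufer domains of higher dimension in \cite{higher} also works with semicontinuity and bounded ideals, and we know of no proof along different lines.

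In this paper we replace all four steps, together with the induction for density, by one elementary argument (Theorem \ref{teor:radical}). A finitely generated ideal that is not radical lies in the square of a maximal ideal, hence in the square of a proper finitely generated ideal. If this could be repeated forever, the initial ideal would lie in every power of a single maximal ideal. The link between critical ideals and squares of maximal ideals is Olberding's \cite{olberding}; our contribution is the iteration.

Section \ref{sect:prelim} fixes notation and recalls, with proofs, a few known facts. Section \ref{sect:noncrit} contains the new argument, which needs only the standard Lemma \ref{lemma:radical} and gives existence and density at once (Corollary \ref{cor:dense}). In Section \ref{sect:scattered} we deduce that $D$ is SP-scattered (Theorem \ref{teor:scattered}) and that $\Inv(D)$ is free (Proposition \ref{prop:free}). These two deductions follow the methods of \cite{bounded} and \cite{scattered}, and are written out so that no result of those papers has to be assumed.

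\section{Preliminaries}\label{sect:prelim}
Throughout, $D$ is an almost Dedekind domain that is not a field, $K$ is its quotient field and $\mmax$ is its set of maximal ideals. Every nonzero prime of $D$ is maximal, and every nonzero finitely generated fractional ideal is invertible (see \cite{gilmer}). We write $\Crit(D)$ for the set of critical maximal ideals and, for an ideal $I$, we set $\V(I):=\{M\in\mmax\mid I\subseteq M\}$.

\subsection{Ideal functions}
The \emph{ideal function} $\nu_I\colon\mmax\to\Z$ of a nonzero fractional ideal $I$ is defined by $ID_M=(MD_M)^{\nu_I(M)}$. It determines $I$, and $I\subseteq D$ exactly when $\nu_I\geq0$. Since $\nu_{IJ}=\nu_I+\nu_J$ and $\nu_{I+J}=\min(\nu_I,\nu_J)$, the functions of invertible ideals form a group closed under $\min$, and hence under $\max$.

\begin{lemma}\label{lemma:radical}
For a nonzero ideal $J$ of $D$, the following are equivalent:
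\begin{enumerate}[(i)]
\item $J$ is radical;
\item $\nu_J\leq1$;
\item $J\nsubseteq M^2$ for every $M\in\mmax$.
\end{enumerate}
\end{lemma}
\begin{proof}
Being radical is a local property, and the nonzero radical ideals of $D_M$ are $D_M$ and $MD_M$; thus (i) and (ii) are equivalent. As $M^2$ is $M$-primary, $M^2D_M\cap D=M^2$; thus (ii) and (iii) are equivalent.
\end{proof}

\subsection{The constructible topology}\label{sect:topology}
We give $\mmax$ the constructible topology, generated by the sets $\V(I)$, for $I$ nonzero and finitely generated, and by their complements. These $\V(I)$ are already a basis. Indeed, $\V(I)\cap\V(J)=\V(I+J)$, and if $M\notin\V(I)$ then $I+xD=D$ for some nonzero $x\in M$, so that $M\in\V(xD)\subseteq\mmax\setminus\V(I)$. Each of them is compact, being closed in $\Spec(D)$, which is compact in the constructible topology \cite[Chapter 1]{spectral}.

If $I\in\Inv(D)$, then $|\nu_I|=\max(\nu_I,-\nu_I)$ is the function of an invertible ideal $L\subseteq D$. Hence $\supp(I):=\{M\mid\nu_I(M)\neq0\}=\V(L)$ is compact and clopen.

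\subsection{Critical ideals of higher rank}
This subsection is needed only in Section \ref{sect:scattered}. The next lemma makes sense of the definition of SP-scattered domains (compare \cite[Lemma 2.3]{scattered}).

\begin{lemma}\label{lemma:overring}
Let $X\subseteq\mmax$ be closed and nonempty, and let $T:=\bigcap_{P\in X}D_P$.
\begin{enumerate}[(a)]
\item The maximal ideals of $T$ are the ideals $PT$ with $P\in X$, and $T_{PT}=D_P$. In particular, $T$ is almost Dedekind and not a field.
\item For $P\in X$, the ideal $PT$ is noncritical if and only if $P$ contains a nonzero finitely generated ideal $J$ such that $\nu_J\leq1$ on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $P\in\mmax\setminus X$, choose a nonzero finitely generated $J\subseteq P$ with $\V(J)\cap X=\emptyset$. Then $J^{-1}\subseteq T$, so $1\in JJ^{-1}\subseteq PT$. If instead $P\in X$, then $PT\subseteq PD_P$ is a nonzero proper ideal of $T$; in particular, $T$ is not a field.

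Let $N$ be a maximal ideal of $T$. Then $P:=N\cap D$ is nonzero, so it is maximal, and $P\in X$ because $PT\neq T$. From $D_P\subseteq T_N\neq K$ we get $T_N=D_P$. Thus $N=PD_P\cap T$ is the only maximal ideal of $T$ containing $P$, and $PT_N=NT_N$; therefore $N=PT$. Conversely, each $P\in X$ lies in some maximal ideal of $T$, which must then be $PT$.

(b) By (a), $\nu_{JT}(QT)=\nu_J(Q)$ for $Q\in X$. So, if $J$ is as stated, $JT\subseteq PT$ is radical by Lemma \ref{lemma:radical}. Conversely, a nonzero finitely generated radical ideal $L\subseteq PT$ lies in $JT$ for some finitely generated $J\subseteq P$, and then $\nu_J(Q)\leq\nu_L(QT)\leq1$ for all $Q\in X$.
\end{proof}

Following \cite[Section 5]{scattered}, set $\Crit_0(D):=\mmax$ and
\begin{align*}
T_\alpha&:=\bigcap\{D_P\mid P\in\Crit_\alpha(D)\},\\
\Crit_{\alpha+1}(D)&:=\{P\in\Crit_\alpha(D)\mid PT_\alpha\in\Crit(T_\alpha)\},
\end{align*}
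and let $\Crit_\lambda(D):=\bigcap_{\alpha<\lambda}\Crit_\alpha(D)$ for limit ordinals $\lambda$. Let $\R_\alpha$ be the set of nonzero finitely generated ideals $J\subseteq D$ with $\nu_J\leq1$ on $\Crit_\alpha(D)$. If $\Crit_\alpha(D)$ is closed, Lemma \ref{lemma:overring} gives
\begin{equation}\label{eq:crit}
\Crit_{\alpha+1}(D)=\Crit_\alpha(D)\setminus\bigcup_{J\in\R_\alpha}\V(J),
\end{equation}
which is again closed. Thus all these sets are closed, and \eqref{eq:crit} holds for every $\alpha$. The least $\rho$ with $\Crit_\rho(D)=\Crit_{\rho+1}(D)$ is the \emph{SP-rank} of $D$, and $D$ is \emph{SP-scattered} if $\Crit_\rho(D)=\emptyset$.

\section{Noncritical ideals}\label{sect:noncrit}
\begin{teor}\label{teor:radical}
Let $D$ be an almost Dedekind domain. Then every nonzero proper finitely generated ideal $I$ of $D$ is contained in a proper finitely generated radical ideal.
\end{teor}
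\begin{proof}
Suppose not. We construct proper finitely generated ideals $I=I_0\subseteq I_1\subseteq\cdots$ with $I_n\subseteq I_{n+1}^2$. Given $I_n$, it is not radical, since it contains $I$; so $I_n\subseteq M^2$ for some maximal ideal $M$, by Lemma \ref{lemma:radical}. Write each of the finitely many generators of $I_n$ as a finite sum of products of two elements of $M$, and let $I_{n+1}\subseteq M$ be generated by all the factors that occur. Then $I_n\subseteq I_{n+1}^2\subseteq I_{n+1}$, as required. The union of the chain does not contain $1$, so it lies in a maximal ideal $N$. Hence
\begin{equation*}
I\subseteq I_n^{2^n}\subseteq N^{2^n}\qquad\text{for every }n,
\end{equation*}
which is impossible, because $I\neq(0)$ and $D_N$ is a discrete valuation ring.
\end{proof}

\begin{cor}\label{cor:dense}
Let $D$ be an almost Dedekind domain that is not a field. Then $\mmax\setminus\Crit(D)$ is nonempty and dense in $\mmax$.
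\end{cor}
\begin{proof}
Consider a nonempty basic open set $\V(I)$, and let $J\supseteq I$ be the radical ideal given by Theorem \ref{teor:radical}. Any maximal ideal containing $J$ is noncritical and belongs to $\V(I)$. Thus $\mmax\setminus\Crit(D)$ is dense, and it is nonempty because $\mmax$ is.
\end{proof}

\begin{oss}
The union of the ideals $I_n$ is idempotent, and their construction uses nothing about $D$ except the inclusions $I_n\subseteq M^2$. So, in any commutative ring, a proper finitely generated ideal is contained either in a proper idempotent ideal, or in a proper finitely generated ideal that lies in the square of no maximal ideal. Theorem \ref{teor:radical} is the case where the first alternative cannot occur.
\end{oss}

\section{SP-scatteredness}\label{sect:scattered}
We now pass to the consequences, beginning with \cite[Theorem 5.1]{bounded}.

\begin{teor}\label{teor:scattered}
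Every almost Dedekind domain is SP-scattered.
\end{teor}
\begin{proof}
Let $\rho$ be the SP-rank of $D$. If $\Crit_\rho(D)\neq\emptyset$, then by Lemma \ref{lemma:overring}(a) and Corollary \ref{cor:dense} there is a $P\in\Crit_\rho(D)$ such that $PT_\rho$ is noncritical in $T_\rho$. Then $P\notin\Crit_{\rho+1}(D)$, against the choice of $\rho$.
\end{proof}

For a space $X$, let $\Cc(X,\Z)$ be the group of continuous functions $X\to\Z$ with compact support. Like \cite{scattered}, we use N\"obeling's theorem \cite[Satz 1]{nobeling}: \emph{the bounded functions from any set to $\Z$ form a free abelian group.} Since $\Cc(X,\Z)$ is a subgroup of such a group, it is free. The next statement is \cite[Proposition 5.3]{bounded}, which is obtained there by quoting \cite[Theorem 5.9]{scattered}.

\begin{prop}\label{prop:free}
Let $D$ be an almost Dedekind domain of SP-rank $\rho$, and let $X_\alpha:=\Crit_\alpha(D)\setminus\Crit_{\alpha+1}(D)$. Then
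\begin{equation*}
\Inv(D)\simeq\bigoplus_{\alpha<\rho}\Cc(X_\alpha,\Z).
\end{equation*}
In particular, $\Inv(D)$ is free.
\end{prop}
\begin{proof}
Write $C_\alpha:=\Crit_\alpha(D)$, and consider the ascending chain of subgroups
\begin{equation*}
G_\alpha:=\{I\in\Inv(D)\mid\supp(I)\cap C_\alpha=\emptyset\}.
\end{equation*}
The group $G_0$ is trivial, and $G_\rho=\Inv(D)$ by Theorem \ref{teor:scattered}. Since supports are compact and the $C_\alpha$ are closed, $G_\lambda=\bigcup_{\alpha<\lambda}G_\alpha$ for every limit ordinal $\lambda$. The homomorphism $I\mapsto\nu_I|_{X_\alpha}$, defined on $G_{\alpha+1}$, has kernel $G_\alpha$. We claim that its image is $\Cc(X_\alpha,\Z)$.

Let $I\in G_{\alpha+1}$. The set $\supp(I)\cap X_\alpha=\supp(I)\cap C_\alpha$ is compact. Given $P\in X_\alpha$, put $n:=\nu_I(P)$ and use \eqref{eq:crit} to choose $J\in\R_\alpha$ with $J\subseteq P$. Then $\nu_J=1$ on $\V(J)\cap X_\alpha$, so
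\begin{equation*}
(\V(J)\cap X_\alpha)\setminus\supp(IJ^{-n})
\end{equation*}
is a neighborhood of $P$ in $X_\alpha$ on which $\nu_I=n$. Hence $\nu_I|_{X_\alpha}\in\Cc(X_\alpha,\Z)$.

Conversely, $\Cc(X_\alpha,\Z)$ is generated by the characteristic functions $\chi_U$ of the nonempty compact open sets $U\subseteq X_\alpha$. For $P\in U$, choose $J\in\R_\alpha$ with $J\subseteq P$, and a finitely generated $L\subseteq P$ with $\V(L)\cap X_\alpha\subseteq U$. Then $J+L\in\R_\alpha$, and $P\in\V(J+L)\cap C_\alpha\subseteq U$ by \eqref{eq:crit}. By compactness, $U=\bigcup_{i=1}^k\V(J_i)\cap C_\alpha$ for some $J_1,\ldots,J_k\in\R_\alpha$. The invertible ideal $I$ with $\nu_I=\max_i\nu_{J_i}$ satisfies $\nu_I=\chi_U$ on $C_\alpha$, so it belongs to $G_{\alpha+1}$ and maps to $\chi_U$. This proves the claim.

Thus $G_{\alpha+1}/G_\alpha$ is free, and $G_{\alpha+1}=G_\alpha\oplus F_\alpha$ for a subgroup $F_\alpha\simeq\Cc(X_\alpha,\Z)$. By transfinite induction, $G_\beta=\bigoplus_{\alpha<\beta}F_\alpha$ for all $\beta\leq\rho$, and the case $\beta=\rho$ is the statement.
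\end{proof}

\begin{thebibliography}{9}
\bibitem{spectral}
M.~Dickmann, N.~Schwartz and M.~Tressl, \emph{Spectral Spaces}, New Math. Monogr. 35, Cambridge University Press, 2019.

\bibitem{gilmer}
R.~Gilmer, \emph{Multiplicative Ideal Theory}, Queen's Papers in Pure and Applied Mathematics 90, Queen's University, Kingston, 1992.

\bibitem{HOR}
O.~A. Heubo-Kwegna, B.~Olberding and A.~Reinhart, \emph{Group-theoretic and topological invariants of completely integrally closed Pr\"ufer domains}, J. Pure Appl. Algebra 220 (2016), 3927--3947.

\bibitem{nobeling}
G.~N\"obeling, \emph{Verallgemeinerung eines Satzes von Herrn E.~Specker}, Invent. Math. 6 (1968), 41--55.

\bibitem{olberding}
B.~Olberding, \emph{Factorization into radical ideals}, in: Arithmetical Properties of Commutative Rings and Monoids, Lect. Notes Pure Appl. Math. 241, Chapman \& Hall/CRC, 2005, 363--377.

\bibitem{scattered}
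D.~Spirito, \emph{Almost Dedekind domains without radical factorization}, Forum Math. (2023); arXiv:2111.02102.

\bibitem{bounded}
D.~Spirito, \emph{Boundness in almost Dedekind domains}, arXiv:2301.09970.

\bibitem{higher}
D.~Spirito, \emph{Radical factorization in higher dimension}, arXiv:2409.10219.

\bibitem{vaughan}
N.~H. Vaughan and R.~W. Yeagy, \emph{Factoring ideals into semiprime ideals}, Canad. J. Math. 30 (1978), 1313--1318.
\end{thebibliography}

\end{document}
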